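\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}
\newtheorem{tw}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{fa}{Fact}
\newtheorem{rem}{Remark}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gi}{\Gamma_{in}}
\newcommand{\Go}{\Gamma_{out}}

\begin{document}
\begin{center}
{\Large Stationary compressible Navier--Stokes equations with inflow condition:\\[4pt]
unbounded density for small analytic data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip8mm
\centerline{\bf Abstract}

We show that a steady isentropic viscous flow in a smooth plane domain can have unbounded density,
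even when the boundary data are analytic and arbitrarily close to a state of rest. The singularity
forms at a boundary point where inflow meets outflow and the prescribed velocity vanishes. If the
inflow density at that point is below an explicit threshold, then the pressure of every weak solution
with moderate internal energy grows like the logarithm of the distance, with an explicit constant.
Above the threshold the density comes arbitrarily close to vacuum as the boundary velocity decreases.
Weak solutions exist for all these data. For certain polynomial data in a disc, every weak solution has
unbounded density. The results hold for all adiabatic exponents $\gamma>1$ and all admissible viscosities.

\vskip8mm

\section{Introduction}

We study the steady flow of a viscous gas through a bounded domain $\Omega\subset\R^2$ with boundary
$\Gamma$, driven by a small boundary velocity:
\begin{equation}\label{sys}
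\begin{array}{lcl}
\div(\rho v\otimes v)-\mu\Delta v-(\mu+\nu)\nabla\div v+\nabla\rho^\gamma=0&\mbox{in}&\Omega,\\
\div(\rho v)=0&\mbox{in}&\Omega,\\
v=\ep V&\mbox{on}&\Gamma,\\
\rho=\rho_{in}&\mbox{on}&\Gi .
\end{array}
\end{equation}
The unknowns are the density $\rho$ and the velocity $v$. The constants satisfy $\gamma>1$, $\mu>0$,
$\mu+\nu\ge0$, and $\ep>0$ is small. With $n$ the outer normal and $d=V\cdot n$, we put
$$
\Gi=\{d<0\},\qquad \Go=\{d>0\},\qquad \Gamma_0=\{d=0\}.
$$
The endpoints of $\Gi$ and $\Go$ form the set $\Gamma_*$ of \emph{singularity points}.

Any theory of regular solutions to \eqref{sys} needs a bounded density. We prove that this fails in
general, however small and smooth the data are, and we find the exact rate of blow-up. We first recall
what is known.

For a gas in a closed container, weak solutions with large forces were constructed by Lions \cite{Li}.
In two dimensions he also proved that their density is bounded in the interior. Under slip
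conditions, Mucha and Pokorn\'y \cite{MPo} obtained solutions with density bounded up to the boundary.
These arguments do not reach a boundary on which the whole velocity is prescribed.

Flows with inflow were first considered by Valli and Zaj\c aczkowski \cite{VZ}. Regular stationary
solutions for small perturbations of a given flow were found by Kweon and Kellogg \cite{KK1} and by
Plotnikov, Ruban and Soko\l owski \cite{PRS} under Dirichlet conditions. The work closest to ours is that of
Mucha and Piasecki \cite{MP}. For slip conditions and a linear pressure law, they construct solutions in
$W^{1+s}_p\times W^s_p$, $sp>2$, near a uniform flow in piecewise analytic domains, and they ask for a better
understanding of the singularity points. In \cite{KK1,PRS,MP} the velocity does not vanish at those
points. The tangency of the characteristics then limits the differentiability of the density but leaves it
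continuous. Singularities caused by corners of the domain are analysed in \cite{KK2}. For large data,
Feireisl and Novotn\'y \cite{FN} obtained weak solutions for the hard-sphere pressure law, which
bounds the density by its very form; see also \cite{MNPTW}.

Here we consider a singularity point at which the prescribed velocity vanishes. This is the typical
situation when gas is blown in and sucked out through adjacent parts of a wall at rest. The mechanism of
blow-up is as follows. Suppose that the gas in the vessel has density $R$, larger than $\rho_{in}$. The
entering gas is compressed in a thin layer. Beyond this layer the flow is almost incompressible, and
its normal velocity is proportional to $(\rho_{in}/R)d$ on the inflow side and to $d$ on the outflow side. These effective data
have a kink although $d$ is smooth. For the Stokes system such a kink produces a logarithmically growing
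pressure. The growing pressure raises $R$, which sharpens the kink, so the process continues through all
scales. The main difficulty in the proof is to control a neutral shear mode over infinitely many
scales, with no information on the structure of the layer.

To our knowledge, this gives the first stationary solutions with unbounded density for a smooth domain and
smooth data. It also shows that the existence theorems of \cite{KK1,PRS,MP} have no counterpart for general
small Dirichlet data.

\subsection{Functional spaces}

We write $\|\cdot\|_s$ for the norm of $L^s$ and put $\sigma(x)={\rm dist}(x,\Gamma)$. We use four
classical facts, for which we refer to \cite{Ga} and, for the last assertion, to \cite{So}.

\begin{fa}[Hardy]\label{hardy}
If $u\in W^{1,2}_0(\Omega)$, then $\|u/\sigma\|_2\le C\|\nabla u\|_2$.
\end{fa}

\begin{fa}[Gagliardo--Nirenberg]\label{gn}
In a bounded plane Lipschitz domain, for $8/5\le s<\infty$,
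$$\|w\|_s\le C\|w\|_{8/5}^{8/(5s)}\|w\|_{W^{1,2}}^{1-8/(5s)}.$$
\end{fa}

\begin{fa}[Ne\v cas]\label{necas}
Let $D$ be a bounded Lipschitz domain and fix $\eta\in L^\infty(D)$ with $\int\eta=1$. If $q\in L^2(D)$,
$\int q\eta=0$ and $\nabla q=\div\mathbb G$, then $\|q\|_2\le C\|\mathbb G\|_2$. The constant is uniform
over uniformly bi-Lipschitz images of a square and uniformly bounded $\eta$.
\end{fa}

\begin{fa}[Stokes system]\label{stokes}
In a bounded $C^3$ domain $D$, the problem $\Delta\varphi-\nabla k=f$, $\div\varphi=0$, $\varphi|_{\de D}=0$
has a solution with $\|\varphi\|_{W^{2,8/3}}+\|k\|_{W^{1,8/3}}\le C\|f\|_{8/3}$. If $D$ is smooth, the
Green kernels giving $\varphi$ and $k$ are smooth up to the boundary off the diagonal.
\end{fa}

\subsection{Problem formulation}

Let $\bS(\nabla v)=\mu\nabla v+(\mu+\nu)(\div v)I$.

\begin{df}
A weak solution of \eqref{sys} is a pair $\rho\in L^{2\gamma}(\Omega)$, $\rho\ge0$, and
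$v\in\ep V+W^{1,2}_0(\Omega)$, which satisfies \eqref{sys}$_1$ in the sense of distributions and
\begin{equation}\label{cont}
\int_\Omega\rho v\cdot\nabla\phi=\ep\int_{\Gi}\rho_{in}\,d\,\phi
\end{equation}
for all Lipschitz $\phi$ with compact support in $\Omega\cup\Gi$.
\end{df}

Note that $\rho|v|^2\in L^2$, so the momentum equation can be tested with any field in $W^{1,2}_0$. Every
solution with $v\in W^{1,2}$ and bounded density belongs to this class.

If the density is nearly constant in the bulk and on the outflow, the mass balance forces its value to be
\begin{equation}\label{rhobar}
\bar\rho=\int_{\Gi}\rho_{in}|d|\ \Big/\int_{\Go}d .
\end{equation}
This number will be the threshold for blow-up.

\subsection{The domain. Representative case}

Let $\Omega$ be the unit disc and
\begin{equation}\label{ex1}
V(x)=(x_1-\tfrac12)\,x,\qquad \rho_{in}=1 .
\end{equation}
The boundary velocity is normal, $d=x_1-\frac12$, and there are two singularity points, at which $V=0$.
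Since $\int_\Gamma d<0$, we have $\bar\rho>1$. The data $(\ep V,1)$ tend to those of a gas at rest in every
norm. Nevertheless we shall see that $\rho^\gamma$ behaves like $\frac{\sqrt3}{\pi}\mu\ep\log\frac1r$ at distance $r$
from each singularity point.

\subsection{The domain. General case}

We assume the following.
\begin{itemize}
\item[(A1)] $\Omega$ is a bounded $C^3$ domain, $V\in C^2(\overline\Omega)$, $\rho_{in}\in C^1(\Gamma)$ is
positive, and $\Gamma_*$ is finite.
\item[(A2)] There is $x_*\in\Gamma$ with $V(x_*)=0$ and $a:=|d'(x_*)|>0$, where $d'$ is the derivative
with respect to arc length.
\end{itemize}
We write $\rho_*=\rho_{in}(x_*)$. For normal data $V=dn$, condition (A2) holds at every simple zero of $d$.

\subsection{Main result}

\begin{tw}\label{main}
Assume {\rm(A1)} and {\rm(A2)}, and let $M_0>\bar\rho^\gamma|\Omega|$. There is $\ep_0>0$ such that the
following hold for $0<\ep\le\ep_0$.
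\begin{itemize}
\item[\rm(i)] System \eqref{sys} has a weak solution with
\begin{equation}\label{class}
\int_\Omega\rho^\gamma\le M_0 .
\end{equation}
\item[\rm(ii)] If $\rho_*<\bar\rho$, then every weak solution satisfying \eqref{class} obeys
\begin{equation}\label{rate}
\lim_{r\to0}\ \frac1{r^2}\int_{\Omega\cap B(x_*,r)}
\Big|\frac{\rho^\gamma}{\log(1/r)}-\frac{2\mu a\ep}{\pi}\Big|^2=0 .
\end{equation}
The density is unbounded, and the velocity is not Lipschitz, in every neighbourhood of $x_*$.
\item[\rm(iii)] If $\rho_*>\bar\rho$ and $m>0$, then every weak solution satisfying \eqref{class} has
${\rm ess\,inf}\,\rho<m$, provided $\ep$ is sufficiently small depending also on $m$.
\item[\rm(iv)] If $\nabla V+\nabla V^T$ is positive definite in $\overline\Omega$, then every weak solution
satisfies \eqref{class}.
\end{itemize}
\end{tw}

\begin{rem}\rm
The constant in \eqref{rate} does not depend on $\gamma$, $\nu$, $\rho_{in}$ or the shape of the domain.
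By (ii) and (iii), a family of solutions whose densities are bounded above and away from zero as $\ep\to0$
can exist only if $\rho_*=\bar\rho$.
\end{rem}

\begin{rem}\rm
In the unit disc take
$$
V=(x_1-x_2-1,\ x_1+x_2-1),\qquad \rho_{in}=1+30x_2^2,\qquad x_*=(1,0).
$$
Then $\nabla V+\nabla V^T=2I$ and $d=1-x_1-x_2$. Moreover
$\int_{\Gi}\rho_{in}|d|-\int_{\Go}d=30(1-\pi/4)-2\pi>0$, so $\rho_*=1<\bar\rho$. Thus for small $\ep$ the
problem is solvable, and \emph{all} its weak solutions have unbounded density.
\end{rem}

Section 2 contains the global estimates and the proofs of (i) and (iv). In Section 3 we compare the
solution near $x_*$ with an explicit Stokes flow and describe the passage from one scale to the next.
In Section 4 we iterate this step and prove (ii) and (iii).

\section{A priori bounds and existence}

In this section we allow the inflow density to be $\tau\rho_{in}$ with $\tau\in[0,1]$. The constants do not
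depend on $\tau$.

\subsection{Steady transport equation}

Let $\psi_t=\min\{\sigma/t,1\}$. Let $\zeta_s$ be a cut-off function equal to $1$ within distance $s$ of
$\Gamma_*$ and to $0$ beyond distance $2s$, with $|\nabla\zeta_s|\le C/s$. Denote by $\hat x$ the point of
$\Gamma$ nearest to $x$. If $v\in\ep V+W^{1,2}_0$, then Fact \ref{hardy} gives, for every $g\in L^2(\Omega)$,
\begin{equation}\label{strip}
-\int_\Omega g\,v\cdot\nabla\psi_t-\frac\ep t\int_{\{\sigma<t\}}g\,d(\hat x)\to0\quad(t\to0),
\qquad \int_\Omega|g||v||\nabla\zeta_s|\to0\quad(s\to0).
\end{equation}
For a function $b$ we put
$$
T_b(\phi)=\int_\Omega b(\rho)v\cdot\nabla\phi-\big(\rho b'(\rho)-b(\rho)\big)\phi\,\div v .
$$
The next lemma is a simple version of known trace results, cf.\ \cite{Bo}.

\begin{lem}\label{trace}
Let $\rho\in L^{2\gamma}$, $\rho\ge0$, and $v\in\ep V+W^{1,2}_0$ satisfy \eqref{cont} with inflow density
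$\tau\rho_{in}$.

{\rm(a)} Let $b\in C^1[0,\infty)$ satisfy $|b(s)|+|sb'(s)|\le C(1+s^\gamma)$. Then
$T_b(\phi)=\ep\int_{\Gi}b(\tau\rho_{in})d\,\phi$ for all Lipschitz $\phi$ with compact support in
$\Omega\cup\Gi$.

{\rm(b)} There is a function $\rho_\Gamma\ge0$ on $\Gamma$, equal to $\tau\rho_{in}$ on $\Gi$, such that
$\rho_\Gamma^\gamma d\in L^1(\Gamma)$ and, for all Lipschitz $\phi\ge0$ on $\overline\Omega$,
\begin{equation}\label{tr}
\ep\int_\Gamma b(\rho_\Gamma)\,d\,\phi\le T_b(\phi)\qquad\mbox{for }b(s)=s^\gamma .
\end{equation}
For affine $b$, \eqref{tr} holds with equality and for all Lipschitz $\phi$.
\end{lem}

\begin{proof}
(a) Extend $v$ and $\rho$ to the exterior of $\Omega$ by $C^1$ extensions of $\ep V$ and $\tau\rho_{in}$.
In the open set $\R^2\setminus(\Gamma\setminus\Gi)$, the distribution $\div(\rho v)$ is then a locally bounded function
which vanishes in $\Omega$. Since $\rho\in L^2_{loc}$ and $v\in W^{1,2}_{loc}$, the renormalization lemma of
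DiPerna and Lions \cite{DL} applies when $b'$ has compact support. Subtracting the classical identity in the
exterior gives (a) for such $b$. The general case follows by truncation and dominated convergence.

(b) Let $b(s)=s$ or $b(s)=s^\gamma$. By (a), $T_b(\psi_t\phi)=0$. Hence \eqref{strip} yields
$$
T_b(\phi)=\lim_{t\to0}\frac\ep t\int_{\{\sigma<t\}}b(\rho)\,\phi\,d(\hat x).
$$
So $T_b$ vanishes on the interior of $\Gamma_0$ and is a nonnegative measure on $\Gamma_{out}$. By Jensen's
inequality, the averages of $\rho$ over normal segments of length $t$ are bounded in $L^\gamma_{loc}(\Go)$.
Let $\rho_\Gamma$ be a weak limit of these averages. By convexity, (b) holds for $\phi$ vanishing near
$\Gamma_*$. Now $T_b(\zeta_s\phi)\to0$ by \eqref{strip}, and monotone convergence removes this restriction.
For constant $b$ the claim is the divergence theorem.
\end{proof}

\subsection{Energy estimate}

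We place the origin at $x_*$. For $0<r\le1$ we define the solution \emph{at scale $r$} by replacing
\begin{equation}\label{scale}
v(x)\ \mbox{ with }\ \frac{v(rx)}{\ep r},\qquad \rho(x)\ \mbox{ with }\ \rho(rx),\qquad
V(x)\ \mbox{ with }\ \frac{V(rx)}r,
\end{equation}
and we keep the same letters for the rescaled functions and sets. Since $V(0)=0$, the rescaled $V$ is
bounded in $C^1$ on bounded sets, uniformly in $r$. With $p=\rho^\gamma/\ep$ the system becomes
\begin{equation}\label{scaled}
\div\bS(\nabla v)-\nabla p=\div(\ep r^2\rho v\otimes v),\qquad\div(\rho v)=0,\qquad v|_\Gamma=V .
\end{equation}
Given a constant $\Lambda\ge0$, we set
$$
R=(\ep\Lambda)^{1/\gamma},\qquad q=p-\Lambda,\qquad
\cE(\rho)=\frac{\rho^\gamma-R^\gamma-\gamma R^{\gamma-1}(\rho-R)}{\ep(\gamma-1)} .
$$
Then $\rho\cE'-\cE=q$ and $0\le\cE\le C|q|$. If $\Lambda>0$ we also put $\beta=1-\rho/R$. Elementary
inequalities in the variable $\rho/R$ give
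\begin{equation}\label{elem}
\cE\le\frac{Cq^2}\Lambda,\qquad|\beta|\le\frac{|q|}\Lambda,\qquad
\beta=-\frac{q}{\gamma\Lambda}+\frac{\gamma-1}{\gamma\Lambda}\,\cE .
\end{equation}

\begin{lem}\label{loc}
Consider a weak solution at scale $r$. Let $\psi\ge0$ be Lipschitz and supported in a fixed bounded set.
Let $Z$ be a $C^2$ solenoidal field vanishing on $\Gamma\cap{\rm supp}\,\psi$. Put $w=v-Z$ and $u=w-V$, and
suppose that $\div\bS(\nabla w)-\nabla q=\div\bF$ with $\bF\in L^2$. Then
\begin{align}
\mu\int\psi|\nabla w|^2+\int_\Gamma\psi\,\cE(\rho_\Gamma)\,d\ \le\ &
C\int\big(|\nabla w|+|q|+|\bF|\big)\big(\psi+|\nabla\psi|(1+|u|)\big)\nonumber\\
&+\int\psi|\bF||\nabla w|+\int\cE|Z||\nabla\psi| .\label{locen}
\end{align}
\end{lem}

\begin{proof}
Testing with $\psi u$ gives
$\int\bS(\nabla w):\nabla(\psi u)=\int q\,\div(\psi u)+\bF:\nabla(\psi u)$, and here $\div u=\div v-\div V$.
The function $\cE$ is a positive multiple of $\rho^\gamma$ plus an affine function. Hence Lemma \ref{trace}(b) gives
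$$
\int\psi q\,\div v\le\int\cE\,(u+V+Z)\cdot\nabla\psi-\int_\Gamma\psi\,\cE(\rho_\Gamma)d .
$$
It remains to use $\cE\le C|q|$.
\end{proof}

\begin{prop}\label{glob}
Let $M_1>0$, and let $(\rho,v)$ be a weak solution of \eqref{sys} with inflow density $\tau\rho_{in}$. Suppose that
$R^\gamma|\Omega|:=\int_\Omega\rho^\gamma\le M_1$. For $\ep$ small depending on $M_1$, we have in the original variables
\begin{equation}\label{g1}
\|v\|_{W^{1,2}}+\|\rho^\gamma-R^\gamma\|_2\le C\sqrt\ep .
\end{equation}
Moreover $R-\tau\bar\rho\to0$ as $\ep\to0$, uniformly over all such solutions. If $\tau=1$, then
$\|v\|_{8/5}\le C\ep$.
\end{prop}

\begin{proof}
{\bf Step I.} Test the momentum equation with $u=v-\ep V$. We have $\rho v\in L^s$ for some $s>2$, so
$\int\rho v\cdot\nabla(|u|^2/2+\ep V\cdot u)=0$. Also $\int\rho^\gamma\div v\le C\ep$, by \eqref{tr} with
$\phi=1$. Therefore
\begin{equation}\label{en}
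\mu\|\nabla u\|_2^2+\ep\int\big(\rho^\gamma\div V+\rho\,(u\cdot\nabla V)\cdot u\big)
\le C\ep(1+\|\nabla u\|_2)+C\ep^2\int\rho|u| .
\end{equation}
Since $\int\rho|u|^2\le C\|\rho\|_\gamma\|\nabla u\|_2^2$, we get $\|\nabla u\|_2^2\le C\ep$ for small $\ep$.
By Fact \ref{necas},
$\|\rho^\gamma-R^\gamma\|_2\le C\sqrt\ep+C\ep\|\rho\|_{2\gamma}$, and \eqref{g1} follows.

{\bf Step II.} We pass to scale $r=1$, with $\Lambda=R^\gamma/\ep$, $Z=0$ and $\bF=\ep\rho v\otimes v$. Then
$\|\nabla v\|_2+\|q\|_2\le C\ep^{-1/2}$ and $\|\bF\|_2\le C$. Taking $\psi=1$ in \eqref{locen} gives
$$
\ep\int_{\Go}\cE(\rho_\Gamma)d\le C .
$$
Next let $\psi$ be the function of ${\rm dist}(x,\Gi)$ which equals $0$ below $4^{-N}$, equals $1$ above $2^{-N}$, and
is affine in the logarithm in between. Then $|\nabla\psi|\le C/(N\sigma)$. Fact \ref{hardy} and \eqref{locen} yield
$$
\ep\int_{\Go}\psi\,\cE(\rho_\Gamma)d\le C/N+C_N\sqrt\ep .
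$$
Since $R$ is bounded, for each $t>0$ we have both $|\rho-R|\le t+C_t\ep\cE$ and $|\rho-R|\le t\ep\cE+C_t$.
We use the first inequality with the weight $\psi$ and the second with the weight $1-\psi$. Letting $\ep\to0$,
$N\to\infty$ and $t\to0$, in this order, we find $\int_{\Go}|\rho_\Gamma-R|d\to0$. Finally
$\int_\Gamma\rho_\Gamma d=0$ by Lemma \ref{trace}, so $R-\tau\bar\rho\to0$.

{\bf Step III.} Let $\tau=1$, so that $R\ge\bar\rho/2$. For $f\in L^{8/3}$ let $(\varphi,k)$ be given by Fact
\ref{stokes}. The momentum and continuity equations at scale $1$ give
$$
\int v\cdot\Delta\varphi=\int_\Gamma V\cdot\de_n\varphi-\frac1\mu\int\bF:\nabla\varphi,\qquad
\int v\cdot\nabla k=\frac1R\int_\Gamma\rho_\Gamma d\,k+\int\beta v\cdot\nabla k .
$$
Here $\|\beta v\|_{8/5}\le\Lambda^{-1}\|q\|_2\|v\|_8\le C$. Thus $|\int v\cdot f|\le C\|f\|_{8/3}$, which is the
last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(iv)}]
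Inequality \eqref{en} holds for every weak solution. Under the assumption of (iv), its second term is at least
$c\ep\int(\rho^\gamma+\rho|u|^2)$. Hence $\int\rho^\gamma\le C$ for small $\ep$. By Proposition \ref{glob},
$\int\rho^\gamma\to\bar\rho^\gamma|\Omega|<M_0$.
\end{proof}

\subsection{Existence of weak solutions}

We prove Theorem \ref{main}(i) in the original variables. The regularization follows \cite{FN,CJN} and the
compactness argument is that of Lions \cite{Li}. We add a cut-off in the inflow density, which Proposition
\ref{glob} will remove. Put $K=\bar\rho|\Omega|+1$ and $\ell=4\gamma/(\gamma-1)$.

{\bf Step I. Approximation.} For $\delta\in(0,1)$ and $v\in C(\overline\Omega)$, let $\rho[v]\in W^{1,2}$ solve
\begin{equation}\label{reg}
\int_\Omega\delta\nabla\rho\cdot\nabla\phi+\delta\rho\phi-\rho v\cdot\nabla\phi+\ep\int_{\Go}\rho\,d\,\phi
=\ep\int_{\Gi}\rho_{in}|d|\,\phi\qquad\forall\phi\in W^{1,2}.
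\end{equation}
For any solution with nonnegative right-hand side, the test function $\min\{\rho^-/t,1\}$, where $\rho^-=\max\{-\rho,0\}$, gives
$$
\delta\int\rho^-\min\{\rho^-/t,1\}\le\int_{\{0<\rho^-<t\}}|v||\nabla\rho|\to0\qquad(t\to0).
$$
So $\rho\ge0$. This proves uniqueness, and existence follows from the Fredholm alternative. By Moser's iteration,
$\|\rho\|_\infty$ is bounded in terms of $\delta$, $\|v\|_\ell$ and $\|\rho\|_1$.

For $\lambda\in[0,1]$ put
$$
\tau=\lambda\,\min\{1,(2-\|v\|_\ell)_+\}\,\min\{1,K/\|\rho[v]\|_1\},\qquad\rho=\tau\rho[v].
$$
Let $\tilde v$ solve $\div\bS(\nabla\tilde v)=\div(\rho v\otimes v)+\nabla\rho^\gamma$ with $\tilde v|_\Gamma=\ep V$.
The map $(\lambda,v)\mapsto\tilde v$ is continuous and compact in $C(\overline\Omega)$, and it is constant for
$\lambda=0$. For small $\ep$ its fixed points satisfy $\|v\|_\ell\le2$ and $\|\rho\|_1\le K$. They are therefore
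bounded in $W^{1,\ell/2}\subset C(\overline\Omega)$. The Leray--Schauder theorem gives a fixed point
$(\rho_\delta,v_\delta,\tau_\delta)$ for $\lambda=1$. By construction,
\begin{equation}\label{alt}
\tau_\delta=1\quad\mbox{or}\quad\|v_\delta\|_\ell\ge1\quad\mbox{or}\quad\|\rho_\delta\|_1=K .
\end{equation}

{\bf Step II. Uniform bounds.} We drop the index $\delta$ in this step. Let $b\in C^2[0,\infty)$ be convex and $\phi\ge0$.
Testing the equation for $\rho$ with $b'(\rho)\phi$ gives
\begin{equation}\label{renin}
\delta\int b''(\rho)|\nabla\rho|^2\phi-T_b(\phi)+\ep\int_{\Go}b(\rho)d\,\phi
\le\ep\int_{\Gi}b(\tau\rho_{in})|d|\phi-\delta\int b'(\rho)(\nabla\rho\cdot\nabla\phi+\rho\phi).
\end{equation}
With $\phi=1$, $b(s)=(s+\kappa)^\gamma$ and $\kappa\to0$, we get $\int\rho^\gamma\div v\le C$. Also
$\|\rho|v|^2\|_2\le4\|\rho\|_{2\gamma}$. Testing the momentum equation with $v-\ep V$ and using Fact
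\ref{necas}, we obtain
$$
\|\nabla v\|_2+\|\rho^\gamma\|_2\le C\big(1+\|\rho\|_{2\gamma}+\|\rho^\gamma\|_1\big).
$$
Since $\|\rho\|_1\le K$, interpolation shows that the right-hand side is sublinear in $\|\rho^\gamma\|_2$. Hence
\begin{equation}\label{unif}
\|v\|_{W^{1,2}}+\|\rho\|_{2\gamma}\le C,
\end{equation}
with $C$ independent of $\delta$ and $\ep$. Finally, \eqref{renin} with $\phi=1$ and $b(s)=(1+s)\log(1+s)$ gives
$\delta\int|\nabla\rho|^2/(1+\rho)\le C$. So $\delta\nabla\rho\to0$ in $L^{4/3}$.

{\bf Step III. The limit $\delta\to0$.} Along a subsequence, $\tau_\delta\to\tau$,
$\rho_\delta\rightharpoonup\rho$ in $L^{2\gamma}$, and $v_\delta\to v$ weakly in $W^{1,2}$ and strongly in every
$L^s$, $s<\infty$. The limit satisfies \eqref{cont} with inflow density $\tau\rho_{in}$. We denote weak limits of
nonlinear expressions by a bar.

Let $U$ be a smooth field close to $v$ in $L^4$. For small $\delta$, the tensor
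$\rho_\delta v_\delta\otimes(v_\delta-U)$ is small in $L^{4/3}$. The divergence of the remaining part of
$\rho_\delta v_\delta\otimes v_\delta$ is $\rho_\delta v_\delta\cdot\nabla U+\delta U(\Delta\rho_\delta-\rho_\delta)$, which is
precompact in $W^{-1,4/3}$. Thus $\div(\rho_\delta v_\delta\otimes v_\delta)$ is precompact in $W^{-1,4/3}$.
The bounded sequence $\Pi_\delta=\rho_\delta^\gamma-(2\mu+\nu)\div v_\delta$ in $L^2$ satisfies
$-\Delta\Pi_\delta=\div\div(\rho_\delta v_\delta\otimes v_\delta)$. It is therefore precompact in $L^s_{loc}$ for $s<2$.
Consequently
\begin{equation}\label{evf}
(2\mu+\nu)\big(\overline{\rho\,\div v}-\rho\,\div v\big)=\overline{\rho^{\gamma+1}}-\rho\,\overline{\rho^\gamma}
\ge\overline{|\rho_\delta-\rho|^{\gamma+1}} .
\end{equation}

Now pass to the limit in \eqref{renin} with $b(s)=(s+\kappa)\log(s+\kappa)$ and with $\phi\ge0$ compactly supported in
$\Omega\cup\Gi$. Compare the result with Lemma \ref{trace}(a) and let $\kappa\to0$. We obtain
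$$
\int\phi\big(\overline{\rho\,\div v}-\rho\,\div v\big)\le\int g\,v\cdot\nabla\phi,\qquad
0\le g=\overline{\rho\log\rho}-\rho\log\rho\in L^2 .
$$
Choose $\phi=(1-\zeta_s)\psi_t$ near $\Gamma\setminus\Gi$ and $\phi=1-\zeta_s$ elsewhere. Since $d\ge0$ on
$\Gamma\setminus\Gi$, \eqref{strip} shows that the upper limit of the right-hand side is nonpositive as $t\to0$ and then
$s\to0$. By \eqref{evf}, $\rho_\delta\to\rho$ strongly. So $(\rho,v)$ is a weak solution with inflow density
$\tau\rho_{in}$, and it inherits \eqref{alt} and \eqref{unif}.

For small $\ep$, Proposition \ref{glob} gives $\|v\|_\ell<1$ and $\|\rho\|_1\le R|\Omega|<K$. Hence $\tau=1$ by
\eqref{alt}. The same proposition gives \eqref{class}.\qed

\section{Linearization at the singularity point}

From now on $\tau=1$, and we work with the solution at a small scale $r$.

\subsection{The Stokes problem in the half-plane}

After a rotation, and possibly a reflection, we may assume that the rescaled domain is given near the origin by
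$x_2>h(x_1)$, where $h(0)=h'(0)=0$, and that $\de_1V(0)=(a_1,a)$ for some $a_1\in\R$. We have
$\|h\|_{C^3([-2,2])}\le Cr$. We introduce the coordinates
$$
z=(\xi,y)=(x_1,\,x_2-h(x_1)),\qquad Q_t=(-t,t)\times(0,t).
$$
This change of variables has Jacobian $1$ and commutes with the rescaling \eqref{scale}. All functions are now regarded as
functions of $z$. Differential operators act in $z$ unless they carry the index $x$. For a field $\varphi$ we set
$\hat\varphi=(\varphi_1,\varphi_2+h'\varphi_1)$, so that ${\rm div}_x\hat\varphi=\div\varphi$. On $y=0$, $|\xi|\le1$, we have
\begin{equation}\label{bd}
V=(a_1\xi,a\xi)+O(r),\qquad d\ {\rm d}\Gamma=-a\xi(1+O(r))\,{\rm d}\xi,\qquad\rho_{in}=\rho_*+O(r).
\end{equation}
In particular the inflow is $\xi>0$ and the outflow is $\xi<0$. We write $\vartheta$ for the polar angle of $z$ and
$\nabla^\perp=(\de_y,-\de_\xi)$.

We need three explicit solutions of the Stokes system in $y>0$. They belong to the classical family of corner flows
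\cite{Mo}. The first is the shear $S=(y,0)$. The second is the singular solution with stream function and pressure
$$
\Psi_*=\sin^2\vartheta,\qquad k_*=2|z|^{-2}\sin2\vartheta,\qquad\Delta\nabla^\perp\Psi_*=\nabla k_* .
$$
As in \cite{MaPl}, we use it to measure the amount of shear in a given field. Fix a smooth radial function $\chi$, equal to $1$ for
$|z|\le\frac1{16}$ and to $0$ for $|z|\ge\frac18$. Put
$$
\cL(v)=\int_{Q_1}v\cdot\big(\Delta\nabla^\perp(\chi\Psi_*)-\nabla(\chi k_*)\big).
$$
The kernel is smooth and vanishes near the origin. We have $\nabla^\perp\Psi_*=z|z|^{-2}\sin2\vartheta$. Green's formula
outside a small half-disc therefore gives $\cL(S)=2\int_0^\pi\sin^22\vartheta\,{\rm d}\vartheta=\pi$.

The third solution describes the kink. For $\alpha\in\R$ let
$$
V_\alpha=(a_1\xi,\ a\xi-a_1y)+a\alpha\,\nabla^\perp\Big[|z|^2\Big(\frac12-\frac{\vartheta}{2\pi}+\frac{\sin2\vartheta}{4\pi}\Big)\Big]-c_\alpha S,
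\qquad\Pi_\alpha=-\frac{2\mu a\alpha}{\pi}\log|z|,
$$
where the constant $c_\alpha$ is chosen so that $\cL(V_\alpha)=0$. The Laplacian of the bracket is $2-2\vartheta/\pi$. Hence
\begin{equation}\label{kink}
\mu\Delta V_\alpha=\nabla\Pi_\alpha,\qquad\div V_\alpha=0,\qquad V_\alpha|_{y=0}=(a_1\xi,\ a\xi-a\alpha\xi_+).
\end{equation}
The field $V_\alpha$ is Lipschitz, homogeneous of degree one, and affine in $\alpha$.

\begin{lem}\label{vw}
Let $W\in L^{8/5}(Q_1)$ satisfy
$$
\Big|\int W\cdot(\Delta\nabla^\perp\Psi-\nabla k)\Big|\le\delta\big(\|\Psi\|_{W^{3,8/3}}+\|k\|_{W^{1,8/3}}\big)
$$
for all $\Psi,k$ vanishing outside $Q_{1/2}$ with $\Psi=\de_y\Psi=0$ on $y=0$. Then there is a smooth solenoidal
field $H$ on $\overline{Q_{1/4}}$, vanishing on $y=0$, such that
$$
\|W-H\|_{L^{8/5}(Q_{1/4})}\le C\delta,\qquad\|H\|_{C^2}\le C\|W\|_{8/5}.
$$
\end{lem}

\begin{proof}
Fix a smooth simply connected domain $D$ with $Q_{3/4}\subset D\subset Q_1$. Fix also a smooth cut-off $\zeta$, equal to $1$ on
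$Q_{1/3}$ and to $0$ outside $Q_{1/2}$. For $f\in L^{8/3}$ supported in $Q_{1/4}$, let $(\nabla^\perp\Psi,k)$ be the solution from Fact
\ref{stokes}. We normalize it by $\Psi|_{\de D}=0$, and by requiring that $k$ have zero mean on a fixed disc in
$D\setminus\overline{Q_{1/2}}$. Then
$$
\Delta\nabla^\perp(\zeta\Psi)-\nabla(\zeta k)=f+\mathcal Kf ,
$$
where $\mathcal Kf$ is supported outside $Q_{1/3}$. By Fact \ref{stokes}, the operator $\mathcal K$ has a kernel that is smooth up to the
boundary. Define $H$ by $\int H\cdot f=-\int W\cdot\mathcal Kf$. Both estimates follow at once.

If $f=\Delta\nabla^\perp\Psi_0-\nabla k_0$, where $\Psi_0,k_0$ are as in the statement and vanish outside $Q_{1/4}$, then
$\mathcal Kf=0$. So $\int H\cdot f=0$ for all such $f$. Since $H$ is smooth, integration by parts shows that it solves the
Stokes system and vanishes on $y=0$.
\end{proof}

\subsection{Estimates at a fixed scale}

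Fix $\eta\ge0$, smooth and compactly supported in $(-\frac18,\frac18)\times(\frac1{16},\frac18)$, with $\int\eta=1$. To the
solution at scale $r$ we attach its mean pressure, its shear and the strength of the kink:
$$
\Lambda=\int p\,\eta,\qquad\omega=\frac{\cL(v)}\pi,\qquad\alpha=1-\frac{\rho_*}R .
$$
Here $R$, $q$, $\cE$ and $\beta$ are defined from $\Lambda$ as in Section 2.2. We further put
$$
w=v-\omega\hat S,\qquad W=w-V_\alpha,\qquad X=\|W\|_{L^{8/5}(Q_1)},
$$
$$
E=\int_{Q_1}|\nabla w|^2+q^2,\qquad Y=1+|\omega|+X,\qquad e=rY .
$$
Fix $m>0$. For $M\ge1$ we consider the hypothesis
\begin{equation}\tag{H}
R\ge m,\qquad X+e\le M,\qquad E\le M\Lambda,\qquad|\omega|\le\Lambda^{5/8},\qquad
\|\ep r^2\rho|v|^2\|_{L^2(Q_1)}\le r .
\end{equation}

In the rest of this section, $C$, $C_0$ and the constants in $O(\cdot)$ may depend on $m$ and the data, but not on $M$,
$\ep$ or $r$. The constant $C_M$ may depend on $M$ as well. The symbol $o(1)$ denotes a quantity bounded by a function of
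$M$ and $\Lambda$ that tends to zero as $\Lambda\to\infty$. We assume that $\Lambda$ is large depending on $M$.

By Fact \ref{gn}, the bounds on $R$, $X$ and $E$ in (H) imply
\begin{equation}\label{interp}
\|w\|_2\le C_M\Lambda^{1/10},\qquad\|w\|_8\le C_M\Lambda^{2/5},\qquad\|w\|_\ell^2=o(1)\Lambda .
\end{equation}
The field $\hat S$ is solenoidal in $x$ and vanishes on $\Gamma$, and $\nabla_x\hat S$ is constant up to $O(r)$. Therefore
\eqref{scaled} and (H) give
\begin{equation}\label{weq}
{\rm div}_x\bS(\nabla_xw)-\nabla_xq={\rm div}_x\bF,\qquad\|\bF\|_{L^2(Q_1)}\le Ce .
\end{equation}

The next lemma says that, although the dissipation may be of order $\Lambda$, most of it is located near the inflow boundary.

\begin{lem}\label{weight}
Under {\rm(H)}, with all integrals restricted to $\overline{Q_{1/2}}$,
\begin{equation}\label{w1}
\int|\nabla w|^2\le C\Lambda+C_M\Lambda^{5/8},\qquad\int y^2q^2\le C_M\Lambda^{5/8},
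\end{equation}
\begin{equation}\label{w2}
\|\beta v\|_{8/5}+\int_{\Go}|\beta(\rho_\Gamma)|\,d=o(1),\qquad\|\beta w\|_1\le C_M\Lambda^{-2/5}.
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{loc} with $Z=\omega\hat S$ and a fixed $\psi$ vanishing outside $Q_1$. By \eqref{interp} and
\eqref{elem}, the right-hand side of \eqref{locen} is at most
$$
C_M\Lambda^{1/2+1/10}+C|\omega|\,\|q\|_2^2/\Lambda\le C_M\Lambda^{5/8}.
$$
On the inflow we have $\cE(\rho_{in})\le C\Lambda$, because $R\ge m$. A cut-off $\psi=\zeta$ equal to $1$ on $Q_{1/2}$ thus gives the
first bound in \eqref{w1}, together with
\begin{equation}\label{o1}
\int_{\Go}\cE(\rho_\Gamma)d\le C_M\Lambda .
\end{equation}
Next take $\psi=\zeta\,{\rm dist}^2(z,\{\xi\ge0,\ y=0\})$. The inflow term disappears, and we get
\begin{equation}\label{o2}
\int y^2|\nabla w|^2+\int_{\Go}\xi^2\cE(\rho_\Gamma)d\le C_M\Lambda^{5/8}.
\end{equation}
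On the rectangles $D_j=(-\frac12,\frac12)\times(2^{-j},\frac12)$, $j\ge4$, Fact \ref{necas} and \eqref{weq} give
$$
\|q\|^2_{L^2(D_j)}\le C\|\nabla w\|^2_{L^2(D_j)}+C_M .
$$
Multiplying by $4^{-j}$ and summing over $j$, we obtain the second bound in \eqref{w1}.

Since $|\beta|\le|q|/\Lambda$, the estimates \eqref{interp} and \eqref{w1} yield
$$
\|\beta w\|_1\le C_M\Lambda^{-\frac12+\frac1{10}},\qquad\|\beta w\|_{8/5}\le C_M\Lambda^{-\frac12+\frac25},\qquad
\|\beta\omega\hat S\|_2\le C_M\Lambda^{-\frac38+\frac5{16}} .
$$
Finally, for each $t>0$ we have $|\beta|\le t+C_t\cE/\Lambda$ and $|\beta|\le t\cE/\Lambda+C_t$. We use the first inequality with
\eqref{o2} for $|\xi|>s$, and the second with \eqref{o1} for $|\xi|<s$. This gives
$$
\int_{\Go}|\beta(\rho_\Gamma)|d\le C_Mt+C_tC_Ms^{-2}\Lambda^{-3/8}+C_ts^2 .
$$
Choosing first $t$ and then $s$ small completes the proof.
\end{proof}

We now write both equations with all derivatives on the test functions. In this form the inflow layer affects only the
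normal component of the boundary data.

\begin{lem}\label{dual}
Assume {\rm(H)}. Let $\varphi\in W^{2,8/3}$ and $k\in W^{1,8/3}$ vanish outside $Q_{1/2}$, with $\varphi=0$ and $\div\varphi=0$ on
$y=0$. Then
\begin{align}
\int(q-\Pi_\alpha)\,\div\varphi&=-\int W\cdot\big(\mu\Delta\varphi+(\mu+\nu)\nabla\div\varphi\big)+O(e)\|\varphi\|_{W^{2,8/3}},\label{M}\\
\int W\cdot\nabla k&=\int\beta v\cdot\nabla_xk-\int_{\Go}\beta(\rho_\Gamma)\,d\,k+O(e)\|k\|_{W^{1,8/3}}.\label{C}
\end{align}
\end{lem}

\begin{proof}
Test \eqref{weq} with $\hat\varphi$ and integrate by parts once more, using $w=V$ on $\Gamma$. The pressure term is exactly
$\int q\,\div\varphi$. In the other terms, passing from $x$ to $z$ costs $Cr(1+\|w\|_{8/5})\|\varphi\|_{W^{2,8/3}}$.
Since $\de_y\varphi_2=0$ on $y=0$, \eqref{bd} gives
$$
\int q\,\div\varphi=-\int w\cdot\big(\mu\Delta\varphi+(\mu+\nu)\nabla\div\varphi\big)
-\mu\int_{y=0}a_1\xi\,\de_y\varphi_1+O(e)\|\varphi\|_{W^{2,8/3}} .
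$$
By \eqref{kink}, the pair $(V_\alpha,\Pi_\alpha)$ satisfies the same identity without the error term. Subtracting, we get \eqref{M}.

Next, $\int\hat S\cdot\nabla_xk=0$, so Lemma \ref{trace}(b) gives
$$
\int w\cdot\nabla_xk=\int\beta v\cdot\nabla_xk+\int_\Gamma\frac{\rho_\Gamma}R\,d\,k .
$$
Here $\rho_\Gamma/R$ equals $1-\alpha+O(r)$ on the inflow and $1-\beta(\rho_\Gamma)$ on the outflow. On the other hand,
$\int V_\alpha\cdot\nabla k=-\int_{y=0}(a\xi-a\alpha\xi_+)k$. Using \eqref{bd}, we obtain \eqref{C}.
\end{proof}

\subsection{Passage to the next scale}

\begin{prop}\label{step}
There are $\theta\in(0,\frac18)$, $r_*>0$ and $C_0$ with the following property. Put
$c_0=\frac{2\mu a}\pi\log\frac1\theta$. Suppose that {\rm(H)} holds at a scale $r\le r_*$, and denote by primes the quantities at scale
$\theta r$. Then
\begin{align}
|\Lambda'-\Lambda-c_0\alpha|&\le C_0(X+e),\label{sL}\\
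|\omega'-(1-I/\Lambda)\,\omega|&\le C_0e+C_M\Lambda^{-2/5},\label{so}\\
X'&\le\tfrac12X+C_0e+o(1),\label{sX}\\
E'&\le(C_0+o(1))\Lambda,\label{sE}
\end{align}
where $I$ is a number satisfying $|I-c_0\alpha/(2\gamma)|\le C_0(X+e)$.
\end{prop}

\begin{proof}
The constants in Steps I, II and IV may depend on $\theta$, which is fixed in Step III.

{\bf Step I. The pressure.} Let $\eta_\theta=\theta^{-2}\eta(\cdot/\theta)$. Since $\eta_\theta-\eta$ has zero mean, it equals $\div\varphi$ for some
$\varphi\in C_c^\infty(Q_{1/8})$. By \eqref{M},
$$
\Lambda'-\Lambda=\int q\,(\eta_\theta-\eta)=\int\Pi_\alpha(\eta_\theta-\eta)+O(X+e)=c_0\alpha+O(X+e).
$$
This is \eqref{sL}. In particular $\alpha'-\alpha=o(1)$.

{\bf Step II. The shear.} Let $\chi_\theta=\chi(\cdot/\theta)$, $\Psi=(\chi-\chi_\theta)\Psi_*$ and $k=(\chi-\chi_\theta)k_*$. These functions are
smooth, and $k$ vanishes on $y=0$. By homogeneity,
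$$
\pi(\omega-\omega')=\int v\cdot(\Delta\nabla^\perp\Psi-\nabla k).
$$
The same integral vanishes when $v$ is replaced by a field homogeneous of degree one, such as $S$ or $V_\alpha$. So we may replace $v$ by
$W$, at the cost of $O(e)$. Now apply \eqref{M} with $\varphi=\nabla^\perp\Psi$, then \eqref{C} and the last bound in \eqref{w2}.
Since $\hat S\cdot\nabla_xk=y\,\de_\xi k$, we find
$$
\Big|\pi(\omega-\omega')+\omega\int\beta\,y\,\de_\xi k\Big|\le Ce+C_M\Lambda^{-2/5}.
$$
We insert the formula for $\beta$ from \eqref{elem}. As $|y\,\de_\xi k|\le Cy^2$, the term containing $\cE$ is at most
$C|\omega|\Lambda^{-2}\int y^2q^2\le C_M\Lambda^{-3/4}$. This proves \eqref{so} with
$$
I=\frac1{\pi\gamma}\int q\,y\,\de_\xi k .
$$
To evaluate $I$ we use \eqref{M} with $\varphi=kS$, which vanishes to second order on $y=0$. We may thus replace $q$ by $\Pi_\alpha$,
at the cost of $O(X+e)$. Finally,
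$$
\int\Pi_\alpha\,y\,\de_\xi k=\frac{2\mu a\alpha}\pi\int k\,\frac{\xi y}{|z|^2}
=\frac{2\mu a\alpha}\pi\int_0^\pi\sin^22\vartheta\,{\rm d}\vartheta\int_0^\infty\frac{\chi-\chi_\theta}{|z|}\,{\rm d}|z|=\frac\pi2c_0\alpha .
$$
Since $|\omega|\le\Lambda^{5/8}$, we record the consequence
\begin{equation}\label{crude}
|\omega'-\omega|\le C_0e+o(1).
\end{equation}

{\bf Step III. The remainder.} By Lemma \ref{dual} and \eqref{w2}, Lemma \ref{vw} applies to $W$ with $\delta=Ce+o(1)$. The
resulting field $H$ is solenoidal and vanishes on $y=0$. Hence $H=sS+O(X|z|^2)$ for some number $s$ with $|s|\le CX$. The field $V_\alpha$ is
invariant under rescaling, and $\hat S$ rescales to the corresponding field $\hat S'$ at scale $\theta r$. Therefore
$$
v'=(\omega+s)\hat S'+V_\alpha+G,\qquad\|G\|_{L^{8/5}(Q_1)}\le C\theta X+C_\theta e+o(1),
$$
with $C$ independent of $\theta$. We apply $\cL$, using $\cL(V_\alpha)=0$ and $\cL(\hat S')=\pi+O(r)$. This gives
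$|\omega'-\omega-s|\le C\|G\|_{8/5}+Ce$. Now
$$
W'=(\omega+s-\omega')\hat S'+(V_\alpha-V_{\alpha'})+G ,
$$
so $X'\le C\theta X+C_\theta e+o(1)$. We fix $\theta$ with $C\theta\le\frac12$ and obtain \eqref{sX}.

{\bf Step IV. The energy.} We have $w'=\theta^{-1}w(\theta\,\cdot)+(\omega-\omega')\hat S'$. By \eqref{w1} and \eqref{crude},
$\|\nabla w'\|_2^2\le(C+o(1))\Lambda$. Fact \ref{necas}, applied to \eqref{weq} on $Q_\theta$ with the weight $\eta_\theta$, gives the same
bound for $\|q'\|_2^2$.
\end{proof}

\section{Proof of Theorem 1}

Parts (i) and (iv) were proved in Section 2. For the other two we iterate Proposition \ref{step}. The decay of $X$ is an iteration of
Campanato type \cite{Gi}, while $\Lambda$ and $\omega$ have to be followed separately.

In case (ii) we take $m=\rho_*$. In case (iii) we assume, for a contradiction, that $\rho\ge m$ almost everywhere; then $R\ge m$ at every
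scale. Put
$$
\alpha_*=\tfrac12\,|1-\rho_*/\bar\rho|>0 .
$$
Fix $r_0\le\min\{r_*,1\}$ so small that the scales $r_j=\theta^jr_0$ satisfy $\prod_j(1+2C_0r_j)\le2$. The index $j$ will refer to the scale $r_j$.
Proposition \ref{glob} gives a constant $C_1$, independent of $\ep$, such that
\begin{equation}\label{init}
Y_0\le C_1,\qquad E_0\le C_1\Lambda_0,\qquad\mbox{and}\qquad R_0\to\bar\rho\ \mbox{ as }\ \ep\to0 .
\end{equation}
As long as $R_j\ge m$ we have $\Lambda_j\ge m^\gamma/\ep$. So all the terms $o(1)$ are uniformly small when $\ep$ is small. Below, all
constants are independent of $\ep$ and $j$.

{\bf Step I.} We claim that, for a suitable $M$ and small $\ep$, hypothesis (H) holds at scale $r_j$ as long as
\begin{equation}\label{key}
R_i\ge m\quad\mbox{and}\quad|\omega_i|\le\Lambda_i^{5/8}\qquad\mbox{for all }i\le j .
\end{equation}
Suppose that (H) holds at all scales preceding $r_j$, with the terms $o(1)$ at most $\frac12$. By \eqref{sX} and \eqref{crude},
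$Y_{i+1}\le(1+2C_0r_i)Y_i+1$ for $i<j$. Hence
\begin{equation}\label{Y}
Y_i\le2(C_1+i),\qquad e_i\le2^{1-i}(C_1+i)\qquad(i\le j).
\end{equation}
Then \eqref{sX} gives $X_i+e_i\le C_2$, where $C_2$ depends only on $C_0$ and $C_1$. We fix $M=C_1+C_2+2C_0+2$.

By \eqref{sL} we have $|\Lambda_{i+1}-\Lambda_i|\le C$. Together with \eqref{sE} this gives $E_j\le M\Lambda_j$, and also
$R_j^\gamma\le C(1+j)$. The bound on $E_j$ implies $\|\rho\|_{L^{2\gamma}(Q_1)}\le CR_j$. So by \eqref{interp} and \eqref{Y},
$$
\|\ep r_j^2\rho|v|^2\|_{L^2(Q_1)}\le C\ep r_j^2R_j\big(\|w\|_\ell^2+\omega_j^2\big)
\le Cr_j^2\,(o(1)+\ep)(1+j)^3\le r_j
$$
for small $\ep$, uniformly in $j$. This proves the claim by induction; for $j=0$ it starts from \eqref{init}.

{\bf Step II.} By \eqref{sX} and \eqref{Y}, there is $j_0$ independent of $\ep$ such that, for small $\ep$ and as long as \eqref{key} holds,
\begin{equation}\label{small}
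C_0(X_j+e_j)\le\frac{c_0\alpha_*}{4\gamma}\qquad\mbox{for }j\ge j_0 .
\end{equation}
For $j\le j_0$, the quantities $\omega_j$ and $\Lambda_j-\Lambda_0$ are bounded independently of $\ep$. So \eqref{key} holds up to $j_0$, and
$R_{j_0}\to\bar\rho$ as $\ep\to0$.

{\bf Step III. Proof of (ii).} Here $\alpha_{j_0}\ge\alpha_*$ for small $\ep$. Suppose that \eqref{key} holds up to some $j\ge j_0$. By \eqref{sL} and
\eqref{small}, we find successively for $j_0\le i\le j$ that
\begin{equation}\label{grow}
\Lambda_{i+1}\ge\Lambda_i+\tfrac12c_0\alpha_*,\qquad\alpha_{i+1}\ge\alpha_i\ge\alpha_* .
\end{equation}
In particular $R_{j+1}\ge m$. Moreover $0\le I_i\le C\le\Lambda_i$, so the factor $1-I_i/\Lambda_i$ in \eqref{so} lies in $[0,1]$. Summing
\eqref{so}, and using \eqref{Y} and \eqref{grow}, we obtain
$$
|\omega_{j+1}|\le C+C\sum_{i=j_0}^j\Lambda_i^{-2/5}\le C+C\Lambda_{j+1}^{3/5}\le\Lambda_{j+1}^{5/8}.
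$$
The last inequality holds for small $\ep$ because $\frac35<\frac58$. Thus \eqref{key}, and with it (H), holds for every $j$.

Now fix $\ep$ and let $j\to\infty$. By \eqref{grow}, $\Lambda_j\to\infty$, and so $\alpha_j\to1$. Also $e_j\to0$, and \eqref{sX} gives $X_j\to0$.
Then \eqref{sL} yields $\Lambda_{j+1}-\Lambda_j\to c_0$. Consequently
$$
\frac{\Lambda_j}{\log(1/r_j)}\to\frac{2\mu a}\pi,\qquad\int_{Q_1}\Big|\frac p{\Lambda_j}-1\Big|^2\le\frac M{\Lambda_j}\to0 ,
$$
where $p$ is taken at scale $r_j$. Since $\rho^\gamma=\ep p$ and the scales $r_j$ are geometric, this proves \eqref{rate}. In particular the density is unbounded.

If $v$ were Lipschitz near $x_*$, the rescaled velocities would be uniformly Lipschitz and the $\omega_j$ would be bounded. Since $X_j\to0$ and
$\alpha_j\to1$, the fields $w_j$ would converge uniformly to $V_1$. This is impossible: on the inflow, the second component of $w_j$ tends to
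$a\xi$, while that of $V_1$ is zero.

{\bf Step IV. Proof of (iii).} Now $\alpha_{j_0}\le-\alpha_*$. As long as \eqref{key} holds, \eqref{sL} and \eqref{small} give, for $j\ge j_0$,
$$
\Lambda_{j+1}\le\Lambda_j-\tfrac12c_0\alpha_*,\qquad\alpha_{j+1}\le\alpha_j .
$$
Since $\Lambda_j\ge m^\gamma/\ep$ and $\Lambda_0\le C/\ep$, this can go on only for $j\le C/\ep$. In that range \eqref{so} reads
$$
|\omega_{j+1}|\le(1+C\ep)|\omega_j|+C_0e_j+C\ep^{2/5}.
$$
Hence $|\omega_{j+1}|\le C\ep^{-3/5}\le\Lambda_{j+1}^{5/8}$ for small $\ep$. So \eqref{key} never fails, and $\Lambda_j$ decreases without bound.
This contradiction completes the proof.\qed

\section{Concluding remarks}

The singularity described in Theorem \ref{main} is not caused by a corner or by rough data. It is produced by the equations themselves, which turn a
smooth normal velocity into one with a kink. It therefore cannot be removed by asking for smaller or smoother data, or by passing to
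fractional spaces: under the assumptions of (ii), no solution satisfying \eqref{class} has its density in $W^s_p$ with $sp>2$. A theory of regular solutions with
inflow has to exclude points satisfying (A2), impose a compatibility condition there, or use other boundary conditions. Extending our solutions
independently of a third, periodic variable gives three-dimensional flows whose density blows up along a curve.

Several questions remain open. We have not treated the balanced case $\rho_*=\bar\rho$, the isothermal case $\gamma=1$, or genuinely
three-dimensional data. In case (iii) we show only that the density becomes small, not that a vacuum forms. Finally, our mechanism needs
gas entering the domain, so it does not decide whether the density is bounded for the homogeneous no-slip condition.

\end{document}
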